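\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[A gap in the charged Penrose inequality]{A gap in the Penrose inequality with charge for several horizons and cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the charged Penrose inequality to
\[
m\geq \frac12\left(\rho+\frac{q^2}{\rho}\right)+c\rho
\]
for time symmetric data whose outermost horizon has at least two components, some of which may be asymptotically cylindrical ends. The area radii $\rho_i$ and charges $Q_i$ of the components are assumed to satisfy $|Q_i|^2/\rho_i^2+|Q_j|^2/\rho_j^2>1$ for $i\neq j$, and $\max_i |Q_i|/\rho_i>|q|/\rho$. The constant $c>0$ depends only on these ratios and on the relative sizes of the components. No separation, symmetry or curvature bound is required. The main tool is an area--charge inequality showing that such components cannot merge without a definite increase in area.
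\end{abstract}
\maketitle

\section{Introduction}

The Riemannian Penrose inequality $m\geq\rho/2$ compares the ADM mass with the area $A=4\pi\rho^2$ of the outermost minimal surface. It is due to Huisken and Ilmanen \cite{HI} for one component and to Bray \cite{Bray} in general. In the presence of a total charge $q$ it becomes
\begin{equation}\label{cpi}
m\geq \frac12\left(\rho+\frac{q^2}{\rho}\right).
\end{equation}
For a connected horizon this follows from \cite{Jang,HI}. For several components it can fail when $\rho<|q|$ \cite{WY}, and Khuri, Weinstein, and Yamada \cite{KWY} proved it for $\rho\geq|q|$. Jaracz \cite{Jaracz} extended their theorem to data with asymptotically cylindrical ends, and his theorem is our starting point.

Later work has enlarged the class of admissible data. The uncharged inequality now covers arbitrary ends in dimension three \cite{Zhu} and horizons in all dimensions \cite{BiZhu}. The charged inequality has been proved for $2$-convex data \cite{Dolmen}, and recent preprints treat an arbitrary second fundamental form \cite{OA1,OA2}. These bounds involve only the total area and the total charge. It is natural to ask for more when the area and charge of each component are known. The obvious guess, that the bounds for the components add up, is false \cite{DWY}. Moreover, for a connected horizon the mass can approach the right side of \eqref{cpi} even when the horizon is not round \cite{ACC}.

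We show that several highly charged components behave differently: the mass stays a definite distance above \eqref{cpi}.

\subsection{Initial Data Sets}
We use the setting of \cite{Jaracz}. Let $(M,g)$ be a complete, connected, oriented $3$-manifold, possibly with boundary, with vector fields $E,B$. We write $\E=(E,B)$ and assume
\begin{equation}\label{dec}
R\geq 2|\E|^2=2(|E|^2+|B|^2),\qquad \div E=\div B=0 .
\end{equation}
There is one strongly asymptotically flat end. On it $R$ is integrable, $g-\delta=O(|x|^{-1})$ and $\E=O(|x|^{-2})$, with the corresponding decay for two derivatives. Its ADM mass is $m$. Normals $\nu$ point toward this end, and Euclidean spheres have positive mean curvature $H$.

\subsection{The Generalized Boundary}
The boundary $\partial M$ is compact and minimal. There may also be finitely many asymptotically cylindrical (AC) ends $[0,\infty)\times S^2$, along which $g$ converges in $C^2$ to a product metric. The area of such an end is the limiting area of its cross sections.

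The components of $\partial M$ and the AC ends form the \emph{generalized boundary}. We number them $i=1,\dots,N$. Let $A_i=4\pi\rho_i^2$ be their areas, and let $4\pi Q_i\in\mathbb R^2$ be the fluxes of $\E$ through them. Set
\[
\rho^2=\sum\rho_i^2,\qquad A=4\pi\rho^2,\qquad |q|=\Big|\sum Q_i\Big|,\qquad e_i=\frac{|Q_i|^2}{\rho_i^2}.
\]
The generalized boundary is \emph{outermost} if $M$ contains no closed immersed minimal surface other than the components of $\partial M$. In that case $e_i\leq1$; see Section \ref{conv}. We call a component \emph{extreme} if $e_i=1$, as for the ends of the Majumdar--Papapetrou data.

\subsection{Inverse Mean Curvature Flow}
For a closed surface $S$ put
\[
W(S)=\frac1{16\pi}\int_S H^2,\qquad I(S)=\frac1{4\pi}\int_S|\E|^2 .
\]
We parametrize the weak inverse mean curvature flow (IMCF) of \cite{HI} by $x=e^{t/2}-1$. The leaves $S(x)$ are outward minimizing $C^{1,\alpha}$ surfaces, almost all of class $W^{2,2}$, with area proportional to $(1+x)^2$. By \eqref{dec}, the Geroch formula \cite[Section 5]{HI} gives, for $x<x'$,
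\begin{equation}\label{geroch}
(1+x')W(S(x'))-(1+x)W(S(x))\leq\int_x^{x'}\Big(\tfrac12\chi(S(y))-I(S(y))\Big)dy .
\end{equation}

\subsection{Statement of Results}

\begin{theorem}\label{thm1}
For every $\kappa\in(0,1)$ there is $c(\kappa)>0$ with the following property. Let $(M,g,E,B)$ be as above, with an outermost generalized boundary having $N\geq2$ components. Suppose that
\begin{equation}\label{hyp1}
\rho_i\geq\kappa\rho\quad\text{and}\quad e_i+e_j\geq1+\kappa\qquad\text{for all } i\neq j,
\end{equation}
and that
\begin{equation}\label{hyp2}
\max_i e_i\geq q^2/\rho^2+\kappa .
\end{equation}
Then
\begin{equation}\label{main}
m\geq\frac12\left(\rho+\frac{q^2}{\rho}\right)+c(\kappa)\rho .
\end{equation}
\end{theorem}

Since $\max e_i\geq\sum|Q_i|^2/\rho^2$, we obtain the following.

\begin{cor}
An inequality \eqref{main}, with a positive constant depending only on the ratios $\rho_i/\rho$ and $Q_i/\rho$, holds for an outermost generalized boundary in each of these cases:
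\begin{enumerate}
\item $N=2$, $Q_1\cdot Q_2<0$, and $e_1+e_2>1$;
\item $N\geq2$, every component is extreme, and $\rho>|q|$.
\end{enumerate}
\end{cor}

For example, two extreme cylindrical ends with $Q_1=-Q_2$ satisfy $m\geq(\frac12+c_0)\rho$ for an absolute constant $c_0>0$, whereas \eqref{cpi} gives only $m\geq\rho/2$.

Jaracz assumes only that the generalized boundary is outerminimizing. In that generality, Theorem \ref{thm1} adds an existence statement to his inequality: if \eqref{hyp1} and \eqref{hyp2} hold and $m$ is within $c(\kappa)\rho$ of the bound \eqref{cpi}, then $M$ contains a further closed minimal surface. We make no attempt to optimize $c(\kappa)$, which our proof makes very small. Nor do we prove that the conditions on the charges are necessary.

The threshold $e_i+e_j>1$ comes from the bound $I\leq1$ for a connected stable minimal surface \cite{Gibbons}. Joining two components by a thin tube produces a surface that violates this bound. Our second theorem says that the violation cannot be removed, by rearranging the flux, until the area has grown by a definite amount.

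When there are no AC ends, a \emph{region} is a compact set $F\subset M$ that contains a neighborhood of $\partial M$, has connected complement, and has $C^1$ boundary $\partial F$. Here $\partial F$ does not include $\partial M$.

\begin{theorem}\label{thm2}
For every $\kappa\in(0,1)$ there is $\delta(\kappa)>0$ with the following property. Suppose that there are no AC ends, that $\partial M$ is outermost, and that \eqref{hyp1} holds. Let $F$ be a region with $|\partial F|<A+\delta\rho^2$. If a component of $F$ contains at least two components of $\partial M$, then its boundary $\Gamma$ satisfies
\[
I(\Gamma)\geq1+\kappa/2 .
\]
\end{theorem}

\section{Proof of Theorem 1}

\subsection{Sketch of the Proof}
A conformal change first replaces the AC ends by minimal spheres. We then run IMCF from all of $\partial M$. By Theorem \ref{thm2}, whose proof in Section 3 is independent of the rest of the argument, a merged component would drive $W$ below zero. Hence the leaves keep $N$ components for a definite time.

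Next we prove a mass bound for the exterior of several spheres, each satisfying its own condition on $W$ and $I$. For the leaves of a single Reissner--Nordstr\"om horizon this bound reproduces \eqref{cpi}. A component that is closer to extreme than the system as a whole satisfies its condition for longer, and the extra area gives the gap.

\subsection{Removing the Cylindrical Ends}\label{AC}
We show that it suffices to treat data without AC ends.

Each AC end is parabolic, so it carries a harmonic function tending to infinity \cite{Nakai}. Cutting these functions off and correcting with the Neumann Green's function, we obtain a harmonic $v>0$ on $M$ with $\partial_\nu v=0$ on $\partial M$. It tends to $0$ in the flat end and to $\infty$ in every AC end. Put $u=1+\varepsilon v$, $g_\varepsilon=u^4g$ and $\E_\varepsilon=u^{-6}\E$. Since $u\geq1$ is harmonic, \eqref{dec} persists. The fluxes are unchanged, $\partial M$ remains minimal, and the mass is $m+O(\varepsilon)$.

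The Harnack inequality and elliptic estimates bound two derivatives of $\log u$, uniformly in $\varepsilon$. By the lower density bound for minimal surfaces, minimizers of $g_\varepsilon$-area cannot reach the places where $u$ is very large. Thus there is a compact least area surface separating the flat end from the generalized boundary. Let $M_\varepsilon$ be the exterior of the outermost minimal surface \cite[Lemma 4.1]{HI}.

The components of $\partial M_\varepsilon$ are stable spheres. Their areas are bounded by that of a fixed large coordinate sphere. The curvature estimate for stable surfaces then bounds their curvature and diameter, and $u$ is bounded on them. As $\varepsilon\to0$, each component therefore subconverges to a closed minimal surface, either in $(M,g)$ or, after translation down an end, in a constant multiple of the limiting cylinder. Here we use that positive harmonic functions on a cylinder are constant. The limit is a component of $\partial M$ in the first case, and a cross section in the second, by the maximum principle.

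Consequently, for small $\varepsilon$, the boundary $\partial M_\varepsilon$ consists of one small graph for each $i=1,\dots,N$, carrying the charge $Q_i$. The areas are at least $A_i-o(1)$. Comparison with fixed cross sections shows that their sum is at most $A+o(1)$, so they converge to $A_i$. We may now apply the theorem to $M_\varepsilon$ with $\kappa/2$ and let $\varepsilon\to0$.

\subsection{Conventions}\label{conv}
From now on $\partial M=\Sigma_1\cup\dots\cup\Sigma_N$ is outermost, there are no AC ends, and we scale so that $\rho=1$. Constants $C$ depend only on $\kappa$ unless stated otherwise. Note that $N\leq\kappa^{-2}$.

By \cite[Lemma 4.1]{HI}, $M$ is diffeomorphic to $\mathbb R^3$ minus $N$ balls. It is therefore simply connected, and every component of a region has connected boundary.

For $J\subset\{1,\dots,N\}$ put $A_J=\sum_{i\in J}A_i$. A least area representative of the class $\sum_{i\in J}[\Sigma_i]$ is minimal, so it lies in $\partial M$. By the coarea formula,
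\begin{equation}\label{area}
\int_M|Df|\geq A_J
\end{equation}
for every compactly supported $f\in BV(M;[0,1])$ that equals $1$ near $\Sigma_i$ for $i\in J$ and $0$ near the other $\Sigma_i$.

In particular each $\Sigma_i$ is stable, so $e_i\leq I(\Sigma_i)\leq1$. By Section \ref{AC}, the bound $e_i\leq 1$ also holds for AC ends. Hence \eqref{hyp1} gives $e_i\geq\kappa$, and \eqref{hyp2} gives $q^2\leq1-\kappa$.

\subsection{The Flow Stays Disconnected}
Start IMCF at $\partial M$. The leaves bound regions, each component of which contains some $\Sigma_i$ \cite[Lemma 4.2]{HI}. Thus components can only merge, and $\chi(S(x))\leq2N$.

On an interval without merging, each component is itself a weak solution, after enlarging the metric away from it as in the proof of \cite[Theorem 3.1]{HI}. So the area formula and \eqref{geroch} apply to each component separately.

\begin{proposition}\label{sep}
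There is $x_0=x_0(\kappa)\in(0,\kappa/4)$ such that for $x\leq x_0$ the leaf has $N$ components $S_i(x)$, with $S_i(x)$ surrounding $\Sigma_i$ and $|S_i(x)|=A_i(1+x)^2$.
\end{proposition}

\begin{proof}
Fix $x_*=x_*(\kappa)\in(0,\kappa/4)$ with $A(1+x_*)^2<A+\delta$. Let $x_1<\dots<x_k$ be the parameters below $x_*$ at which components merge, so that $k<N$, and put $x_{k+1}=x_*$. If there are none, we are done.

For the whole leaf, \eqref{geroch} gives $(1+x)W\leq Nx$. On $(x_j,x_{j+1})$ some component surrounds two of the $\Sigma_i$. By Theorem \ref{thm2} it has $\chi/2-I\leq-\kappa/2$. Applying \eqref{geroch} to this component gives
\[
0\leq Nx_j-\tfrac\kappa2(x_{j+1}-x_j).
\]
Therefore $x_1\geq x_*(1+2N/\kappa)^{-N}$, and any smaller $x_0$ will do.
\end{proof}

\subsection{A Mass Bound from Several Spheres}
We need the following integral form of Herzlich's positive mass theorem \cite{Herzlich}.

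\begin{lemma}\label{herz}
An oriented asymptotically flat $3$-manifold with $R\geq0$, whose boundary consists of spheres each satisfying $W<1$, has nonnegative mass.
\end{lemma}

\begin{proof}
On each sphere, with metric $\gamma$ and Dirac operator $D$, choose a smooth $F>|H|/2$ with $\int F^2<4\pi$. By conformal covariance, $F^{-1}D$ on $L^2(F\,dA)$ is unitarily equivalent to the Dirac operator of $F^2\gamma$. By B\"ar's inequality \cite{Bar}, its eigenvalues exceed $1$ in absolute value.

Run Witten's argument as in \cite{Herzlich}, requiring the boundary spinor to lie in the positive spectral subspace of $F^{-1}D$. This is the Atiyah--Patodi--Singer condition for a conformal metric. The boundary term is
\[
\int\big(\langle D\psi,\psi\rangle-\tfrac12H|\psi|^2\big)\geq\int(F-\tfrac12H)|\psi|^2\geq0 .
\]
This sign gives both the solvability of the boundary problem and $m\geq0$.
\end{proof}

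\begin{proposition}\label{mass}
Let $S=S_1\cup\dots\cup S_N$ be disjoint smooth spheres, with $S_i$ surrounding $\Sigma_i$ alone or equal to it. Let $4\pi r_S^2$ be the infimum of the areas of surfaces enclosing $S$. Suppose that $0\leq\lambda<1$, $0<s<1$, and
\begin{equation}\label{adm}
\sqrt{W(S_i)/s}+\lambda\sqrt{I(S_i)}<1\qquad\text{for every } i .
\end{equation}
Then
\begin{equation}\label{massbound}
m\geq\lambda|q|+\frac{1-\lambda^2}{2}\cdot\frac{1-s}{1-\lambda^2s}\,r_S .
\end{equation}
\end{proposition}

We stretch the metric across a family of level sets, in the spirit of the Jang deformations of \cite{BrayKhuri}. Following \cite{AMMO}, we take the level sets of a $p$-harmonic function with $p$ close to $1$.

\begin{proof}
After rotating $(E,B)$ in $\mathbb R^2$, we may assume that $E$ has total flux $4\pi|q|$. We use only $R\geq2|E|^2$ and $\div E=0$, and we work outside $S$.

\emph{Step 1: the level sets.} Let $v$ be $p$-harmonic, with $v=1$ on $S$ and $v\to0$ at infinity. It is smooth where $\nabla v\neq0$, in particular near $S$. The field $X=-|\nabla v|^{p-2}\nabla v$ is divergence free, and its flux is the $p$-capacity $\operatorname{Cap}_p$. We use three known facts.
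\begin{itemize}
\item $\operatorname{Cap}_p\to4\pi r_S^2$ as $p\to1$ \cite[Theorem 1.2]{FM}.
\item $(p-1)|\nabla\log v|$ is bounded uniformly as $p\to1$ \cite[Theorem 1.1 and Section 3]{KN}. Hence $\limsup_{p\to1}\sup|X|\leq1$.
\item For fixed $p$, the function $v$ is asymptotic to the Euclidean radial solution with the same flux \cite{BFM}. By Schauder estimates this holds with two derivatives.
\end{itemize}
Define $r=r_S(\sup|X|/|X|)^{1/2}\in[r_S,\infty]$. At infinity $r=(k_p+o(1))|x|$, where $\limsup_{p\to1}k_p\leq1$, and the level sets have $H=(2+o(1))/|x|$.

Where $\nabla v\neq0$, write $g=\phi^2dv^2+\gamma$, with $\phi=1/|\nabla v|$, and let $\nu=X/|X|$. The equation $\div X=0$ says that
\begin{equation}\label{rH}
\partial_\nu r=rH/2 .
\end{equation}

\emph{Step 2: the deformation.} Set
\[
\rho_*=\frac{1-s}{1-\lambda^2s}\,r_S,\qquad d=(1-\lambda^2)\rho_*,\qquad \eta_*(r)=\frac{d}{r-\lambda^2\rho_*}.
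\]
Then $\eta_*(r_S)=1-s$ and $-r\eta_*'=\eta_*+\frac{\lambda^2}{1-\lambda^2}\eta_*^2$. Fix a smooth nonincreasing $\omega$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For large $L$ put $\eta=\omega(r/L)\eta_*(r)$. Then
\begin{equation}\label{ode}
-r\eta'-\eta-\frac{\lambda^2}{1-\lambda^2}\eta^2\geq\frac rL\,|\omega'(r/L)|\,\eta_* .
\end{equation}
Let $\sigma=\sqrt{1-\eta}\geq\sqrt s$ and $\beta=-\log\sigma$, and define
\[
\hat g=\sigma^{-2}\phi^2dv^2+\gamma,\qquad \hat\nu=\sigma\nu,\qquad
Z=\frac{\eta H}{4\sigma}\,\hat\nu-\frac14\nabla^\top\beta+\frac\lambda2\,\sigma E .
\]
Here $\top$ denotes the part tangent to the level sets. Near the critical points of $v$ and near infinity we have $\eta=0$, so there $\hat g=g$ and $Z=\lambda E/2$. Thus $\hat g$ and $Z$ are smooth. We claim that
\begin{equation}\label{Qpos}
\mathcal Q:=\hat R-8\,\widehat{\div}\,Z-8|Z|_{\hat g}^2\geq\frac{H^2}{2\sigma^2}\,\frac rL\,|\omega'(r/L)|\,\eta_*
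\end{equation}
when $p$ is close to $1$. Near critical points this reads $R\geq2\lambda^2|E|^2$.

Elsewhere, let $K$ be the Gauss curvature of the level sets and $\mathring A$ their traceless second fundamental form. Apply
\[
R=2K-2\phi^{-1}\Delta^\top\phi-2\partial_\nu H-\tfrac32H^2-|\mathring A|^2
\]
to both metrics. This gives
\begin{align*}
\hat R={}&R-2\Delta^\top\beta-2|\nabla^\top\beta|^2-4\langle\nabla^\top\beta,\nabla^\top\log\phi\rangle\\
&+2\eta\,\partial_\nu H+H\partial_\nu\eta+\eta\big(\tfrac32H^2+|\mathring A|^2\big).
\end{align*}
We also have $\widehat{\div}(\sigma E)=0$ and, for tangential $Y$,
\[
\widehat{\div}(z\hat\nu+Y)=\sigma(\partial_\nu z+Hz)+\div^\top Y+\langle Y,\nabla^\top(\beta+\log\phi)\rangle .
\]
In $\mathcal Q$ the terms $\partial_\nu H$ and $\Delta^\top\beta$ cancel. Using \eqref{rH} we find
\begin{align*}
\mathcal Q={}&R-2|E|^2+\eta|\mathring A|^2\\
&+\frac{H^2}{2\sigma^2}(-r\eta'-\eta)-\frac{2\lambda\eta}{\sigma}HE_\nu+2(1-\lambda^2)E_\nu^2\\
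&-2\langle\nabla^\top\beta,\nabla^\top\log\phi\rangle-\tfrac12|\nabla^\top\beta|^2+2\lambda\sigma\langle\nabla^\top\beta,E^\top\rangle+2(1-\lambda^2\sigma^2)|E^\top|^2 .
\end{align*}
The first line is nonnegative. Minimizing the second over $E_\nu$ and using \eqref{ode} gives the right side of \eqref{Qpos}.

For the third line, note that $\nabla^\top\beta=-(p-1)k\,\nabla^\top\log\phi$, where $k=-r\eta'/(4\sigma^2)$. This factor lies in an interval $[0,k_0]$ independent of $p$ and $L$. Hence the first term of that line is at least $\frac{2}{(p-1)k_0}|\nabla^\top\beta|^2$, and the whole line is nonnegative for $p$ close to $1$. This proves \eqref{Qpos}.

\emph{Step 3: a conformal change.} In this step all operators refer to $\hat g$. We solve
\[
8\Delta w=\hat Rw,\qquad \partial_{\hat\nu}w=\langle Z,\hat\nu\rangle w\ \text{ on } S,\qquad w\to1\ \text{ at infinity}.
\]
On decaying functions, the associated quadratic form equals $\int8|\nabla f-fZ|^2+\mathcal Qf^2$. It is positive definite: since $Z=O(|x|^{-2})$, a nonzero solution of $\nabla f=fZ$ cannot decay. So $w$ exists, by the Fredholm alternative. Testing with its negative part and applying the strong maximum principle shows that $w>0$.

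The metric $w^4\hat g$ is scalar flat, and its boundary mean curvature is
\[
w^{-2}\big(\sigma H+4\langle Z,\hat\nu\rangle\big)=w^{-2}\big(H/\sigma+2\lambda E_\nu\big).
\]
By \eqref{adm} and $\sigma\geq\sqrt s$, each $S_i$ has $W<1$ in this metric. By Lemma \ref{herz}, its mass $m-\frac1{2\pi}\int_{S_\infty}\partial_\nu w$ is nonnegative. Multiplying the equation by $w$ and integrating, we obtain
\begin{equation}\label{energy}
16\pi m\geq16\pi\lambda|q|+\int\big(8|\nabla w-wZ|^2+\mathcal Qw^2\big).
\end{equation}

Now fix $p$ and let $L\to\infty$. In the flat end, $Z=O(|x|^{-2})$ and $\hat g-g=O(|x|^{-1})$, uniformly in $L$. By \eqref{energy} and Hardy's inequality, $\int_{|x|>L_0}(w-1)^2|x|^{-2}$ is bounded for some fixed large $L_0$. Hence the integral of $|w-1|\,|x|^{-3}$ over the annulus $L\leq r\leq2L$ in the end is $O(L^{-1/2})$. Using $w^2\geq1-2|w-1|$ and \eqref{Qpos}, we get
\[
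\liminf_{L\to\infty}\int\mathcal Qw^2\geq\int_0^\infty\frac{2}{t^2}\,\frac dL\,|\omega'(k_pt/L)|\,4\pi t^2\,dt=\frac{8\pi d}{k_p}.
\]
Thus $m\geq\lambda|q|+d/(2k_p)$. Letting $p\to1$ gives \eqref{massbound}.
\end{proof}

\subsection{Conclusion of the Proof}
Put $\lambda=|q|$, so that $1-\lambda\geq\kappa/2$. Define $\Theta$ by
\[
m=\tfrac12(1+\lambda^2)+\tfrac12(1-\lambda^2)\Theta .
\]
We must bound $\Theta$ below by a positive constant depending on $\kappa$.

For $0\leq x\leq x_0$, let $I_i(x)=I(S_i(x))$ and
\[
U_i(x)=\int_0^x\big(\tfrac12\chi(S_i(y))-I_i(y)\big)dy .
\]
Then $0\leq W(S_i(x))\leq U_i(x)$ by \eqref{geroch}. Also $I_i(x)\geq e_i/(1+x)^2\geq\kappa/2$, by the Cauchy--Schwarz inequality.

Call $x$ \emph{$s$-admissible} for $i$ if $S_i(x)$ is a $W^{2,2}$ sphere and
\[
\sqrt{U_i(x)/s}+\lambda\sqrt{I_i(x)}<1 .
\]
The value $x=0$ is always admissible. Let $\xi_i(s)$ be the supremum of the admissible values, and put $\xi(s)=\sum\rho_i^2\xi_i(s)$.

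Any union $\bigcup S_i(x_i)$ with $x_i\leq x_0$ is outward minimizing. Indeed, intersecting a competitor with the region bounded by $S(x_0)$ does not increase its perimeter and splits it into $N$ pieces, which can be compared separately. For this union,
\[
r_S^2=\sum\rho_i^2(1+x_i)^2\geq\Big(1+\sum\rho_i^2x_i\Big)^2 .
\]
Take each $x_i$ admissible, approximate the leaves by smooth spheres in $C^1\cap W^{2,2}$, and apply Proposition \ref{mass}. We obtain $1+\Theta\geq(1+\xi(s))(1-s)/(1-\lambda^2s)$. Letting $s\to0$ shows that $\Theta\geq0$, and hence
\begin{equation}\label{upper}
\xi(s)\leq\frac{\Theta+(1-\lambda^2)s}{1-s}.
\end{equation}

Let $b=(\kappa/8)^2$. We will choose $s_1$ small and then $s_2<bs_1$, both depending only on $\kappa$. Suppose for contradiction that $\Theta\leq s_2$. Then $\xi_i(s_1)\leq Cs_1$ by \eqref{upper}.

First, each $U_i$ reaches the value $bs_1$. Otherwise, for small $s_1$, we would have $U_i'\geq-2bs_1/x_0\geq-\kappa/8$ on a subset of $(x_0/2,x_0)$ of positive measure. Since $I_i\geq\kappa/2$, the corresponding leaves are spheres with $I_i\leq1+\kappa/8$. They are $s_1$-admissible, so $x_0/2\leq Cs_1$, which is false for small $s_1$.

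Now let $G_i=\{x:\ U_i'>0,\ s_2\leq U_i\leq bs_1\}$. On $G_i$ the leaves are spheres and $U_i'=1-I_i\in(0,1]$. There the function
\[
y_i=(1-\lambda\sqrt{I_i})^2/U_i
\]
takes values in $(1/s_1,1/s_2]$, and almost every $x\in G_i$ is $s$-admissible for all $s>1/y_i(x)$. We use the identity
\[
(1-\lambda\sqrt I)^2=(1-\lambda^2)(1-I)+(\sqrt I-\lambda)^2 .
\]
By \eqref{hyp2} and $x_0<\kappa/4$, some index $k$ has $\sqrt{I_k}\geq\lambda+\kappa/4$ throughout. Therefore
\[
y_i\geq(1-\lambda^2+\gamma_i)\,U_i'/U_i\quad\text{on } G_i,
\]
where $\gamma_k=\kappa^2/16$ and $\gamma_i=0$ for $i\neq k$. Since $\xi_i(s)\geq|\{x\in G_i:y_i>1/s\}|$ and $|G_i|\leq\xi_i(s_1)\leq Cs_1$, Fubini's theorem gives
\[
\int_{s_2}^{s_1}\xi_i(s)\frac{ds}{s^2}\geq\int_{G_i}\Big(y_i-\frac1{s_1}\Big)dx\geq(1-\lambda^2+\gamma_i)\log\frac{bs_1}{s_2}-C .
\]
Sum these inequalities with the weights $\rho_i^2$ and compare with \eqref{upper}. For $s_1\leq1/2$ the result is
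\[
\Big(1-\lambda^2+\frac{\kappa^4}{16}\Big)\log\frac{s_1}{s_2}-C\leq(1-\lambda^2+2s_1)\log\frac{s_1}{s_2}+2 .
\]
This fails if $s_1\leq\kappa^4/64$ and $s_2$ is small enough. Hence $\Theta>s_2$, and \eqref{main} holds with $c=\kappa s_2/2$. \qed

\section{Proof of Theorem 2}

We keep the conventions of Section \ref{conv}. The proof measures how expensive it is to cut a region between the boundary components. For a mean convex region of nearly minimal area, a small cost is forced to be much smaller still. Mean curvature flow then supplies a continuity argument.

\subsection{Cutting a Region}
For a region $\Omega$, define
\[
a(\Omega)=\max_i\ \inf_\psi\int_{\operatorname{int}\Omega}(1+|\E|)\,|D\psi| .
\]
The infimum is over $\psi\in BV(\operatorname{int}\Omega;[0,1])$ equal to $1$ near $\Sigma_i$ and to $0$ near the other $\Sigma_j$. By approximation, smooth $\psi$ give the same value. The quantity $a(\Omega)$ is nondecreasing in $\Omega$.

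\begin{lemma}\label{flux}
Let $F\subset\operatorname{int}\Omega$ be regions with $a(\Omega)\leq a$ and $|\partial F|\leq A+\delta'$, where $a,\delta'>0$ are small. If a component $F_0$ of $F$ contains at least two of the $\Sigma_i$, then
\[
I(\partial F_0)\geq1+\kappa-C(a+\delta').
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\partial F_0$ and $J=\{i:\Sigma_i\subset F_0\}$. Applying \eqref{area} to $F\setminus F_0$ gives $|\Gamma|\leq A_J+\delta'$. Take $i\neq j$ in $J$ and smooth cutting functions $\psi_i,\psi_j$ of cost at most $2a$. Applying \eqref{area} to $(1-\psi_i)1_{F_0}$ gives
\[
\int_\Gamma\psi_i\leq A_i+\delta'+2a ,
\]
and likewise for $j$.

Put $\tilde\psi_j=(1-\psi_i)\psi_j$, so that $\tilde\psi_j\leq\psi_j$ and $\psi_i+\tilde\psi_j\leq1$. By the divergence theorem,
\[
\Big|\int_\Gamma\psi_i\,\E\cdot\nu-4\pi Q_i\Big|\leq2a,\qquad
\Big|\int_\Gamma\tilde\psi_j\,\E\cdot\nu-4\pi Q_j\Big|\leq4a .
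\]
The Cauchy--Schwarz inequality now gives
\[
\int_\Gamma|\E|^2\geq\int_\Gamma(\psi_i+\tilde\psi_j)|\E|^2\geq4\pi(e_i+e_j)-C(a+\delta').\qedhere
\]
\end{proof}

\subsection{A Small Cut Can Be Made Smaller}

\begin{proposition}\label{dich}
There are $a_0,\varepsilon,\ell_0>0$, depending only on $\kappa$, such that the following holds for $0<\ell\leq\ell_0$. If $\Omega$ is a smooth region whose boundary $S$ has $H\geq0$, and if
\[
|S|\leq A+\varepsilon\ell^2,\qquad a(\Omega)\leq a_0 ,
\]
then $a(\Omega)\leq C\ell^{1/4}$.
\end{proposition}

The proof combines Gromov's $\mu$-bubbles (see \cite{ChodoshLi}) with Stern's level set inequality \cite{Stern,BrayStern}. Cutting where the gradient of a harmonic function changes size is an idea related to the work of Dong and Song \cite{DongSong}.

\begin{proof}
\emph{Step 1: making $S$ a barrier.} Solve
\[
\ell^2\Delta\theta=\theta\ \text{ in }\Omega,\qquad \ell\,\partial_\nu\theta=1-\theta\ \text{ on } S,\qquad \partial_\nu\theta=0\ \text{ on }\partial M .
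\]
The maximum principle gives $0<\theta<1$, and integration gives
\begin{equation}\label{theta}
\int_\Omega\theta\leq\ell|S|\leq C\ell .
\end{equation}
Define
\[
f=\varepsilon\ell^2\big(2\theta-\tfrac12\theta^2\big),\qquad \bar g=e^fg,\qquad h=\tfrac14\varepsilon\ell\,(1-\theta^2).
\]
For small $\ell$ we have $1\leq e^f\leq1+2\varepsilon\ell^2\leq2$, and
\[
e^f\bar R=R-2\Delta f-\tfrac12|\nabla f|^2\geq R-4\varepsilon\theta+\varepsilon\ell^2|\nabla\theta|^2 .
\]
Also $2e^f|\nabla h|_{\bar g}\leq2\varepsilon\ell\theta|\nabla\theta|\leq\varepsilon\ell^2|\nabla\theta|^2+\varepsilon\theta$. Hence
\begin{equation}\label{curv}
e^f\big(\bar R-2|\nabla h|_{\bar g}\big)\geq2|\E|^2-5\varepsilon\theta .
\end{equation}
On $\partial M$ we have $\bar H=0<h$. On $S$,
\[
\bar H=e^{-f/2}\big(H+\varepsilon\ell(2-\theta)(1-\theta)\big)>h .
\]
In the rest of the proof, areas, volumes and derivatives refer to $\bar g$, while $|\E|$ keeps its meaning. Inequality \eqref{area} remains true, since $\bar g\geq g$. Inequality \eqref{theta} remains true with a larger constant.

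\emph{Step 2: a stable surface close to $S$.} Minimize $|\partial\Omega'|-\int_{\Omega'}h$ over subsets $\Omega'\subset\Omega$ containing a collar of $\partial M$. By the two barrier inequalities there is a minimizer, with smooth boundary in the interior of $\Omega$ and $\bar H=h$ \cite{ChodoshLi}. Comparison with $\Omega$ gives
\begin{equation}\label{comp}
|\partial\Omega'|+\int_{\Omega\setminus\Omega'}h\leq|S|\leq A+C\varepsilon\ell^2 .
\end{equation}
Since $|\partial\Omega'|\geq A$, it follows that $\int_{\Omega\setminus\Omega'}(1-\theta^2)\leq C\ell$. With \eqref{theta}, this gives $\operatorname{Vol}(\Omega\setminus\Omega')\leq C\ell$.

On each component $\Gamma$ of $\partial\Omega'$, stability with the test function $1$ gives $\int_\Gamma(\frac12\bar R-|\nabla h|)\leq2\pi\chi(\Gamma)\leq4\pi$. By \eqref{curv}, computing $I$ in the metric $g$,
\begin{equation}\label{stab}
I(\Gamma)\leq1+C\varepsilon .
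\end{equation}

Let $K$ be the union of the components of $\Omega'$ that meet $\partial M$, together with the bounded components of the complement of this union. Then $K$ is a region in the interior of $\Omega$. Put $P=\Omega'\setminus K$. The surfaces $\partial K$ and $\partial P$ are disjoint unions of components of $\partial\Omega'$, and $|\partial K|\geq A$. Therefore
\begin{equation}\label{thin}
(|\partial K|-A)+|\partial P|\leq C\ell^2,\qquad \operatorname{Vol}\big(\Omega\setminus(K\cup P)\big)\leq C\ell .
\end{equation}
Choose $a_0$ and $\varepsilon$ small. Then \eqref{stab} and Lemma \ref{flux} show that no component of $K$ contains two of the $\Sigma_i$. Thus $K=K_1\sqcup\dots\sqcup K_N$, with $\Sigma_i\subset K_i$.

It remains to construct a cheap cutting function for each index. We do this for $i=1$.

\emph{Step 3: a Hessian bound.} Let $\Omega_1$ be the component of $\Omega$ containing $K_1$. Let $u$ be harmonic on $\Omega_1\setminus K_1$, with $u=1$ on $\partial K_1$, $u=0$ on $\partial\Omega_1$, and Neumann conditions on the remaining $\Sigma_j$. Integrals without a stated domain are over $\Omega_1\setminus K_1$. Write $G=|\nabla u|$ and $\mathcal H=\int|\nabla^2u|^2/G$.

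The surfaces $\partial K_1$ and $\partial\Omega_1$ are connected. By the maximum principle, so are $\{u>t\}$ and $\{u<t\}$. As $M$ is simply connected, every regular level set is connected and has $\chi\leq2$. Stern's inequality \cite{Stern,BrayStern} therefore gives
\[
\mathcal H+\int\bar RG\leq8\pi+2\int_{\partial K_1}\bar HG-2\int_{\partial\Omega_1}\bar HG .
\]
Here we used $\partial_\nu G=-\bar HG$ on the Dirichlet boundaries. The Neumann boundaries contribute nothing because they are minimal.

Since $\bar H=h$ on $\partial K_1$ and $\bar H>h$ on $\partial\Omega_1$, the boundary terms are at most $2\int\div(h\nabla u)\leq2\int|\nabla h|G$. By \eqref{curv},
\begin{equation}\label{stern}
\mathcal H+\int|\E|^2G\leq8\pi+5\varepsilon\int\theta G .
\end{equation}

Put $\Lambda=\ell^{-1/2}$, $\zeta=G^2/(G^2+\Lambda^2)$ and $n=-\nabla u/G$. The field $\zeta n$ is Lipschitz, and
\[
|\nabla\zeta|+|\div(\zeta n)|\leq C\zeta\,\frac{|\nabla^2u|}{G},\qquad
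\frac{\zeta^2}{G}\leq\frac{\zeta G}{\Lambda^2},\qquad \frac{\zeta}{G}\leq\frac1\Lambda,\qquad (1-\zeta)G\leq\Lambda .
\]
With $Y=\int\zeta G$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\int\big(|\nabla\zeta|+|\div(\zeta n)|\big)\leq C\sqrt{\mathcal HY}/\Lambda .
\end{equation}
Integrating $\div(u\zeta n)=-\zeta G+u\div(\zeta n)$ yields $Y\leq|\partial K_1|+C\sqrt{\mathcal HY}/\Lambda$. Hence $Y\leq C(1+\ell\mathcal H)$. Moreover $\int\theta G\leq Y+C\Lambda\ell$, by \eqref{theta}.

Inserting these bounds into \eqref{stern} shows that $\mathcal H$, $Y$ and $\int|\E|^2G$ are all at most $C$ for small $\ell$. So \eqref{cs} is at most $C\sqrt\ell$, and
\begin{equation}\label{lateral}
\int(1+|\E|)|\nabla\zeta|\leq C\sqrt\ell+\frac C\Lambda\Big(\mathcal H\int|\E|^2G\Big)^{1/2}\leq C\sqrt\ell .
\end{equation}

\emph{Step 4: the boundary values of $\zeta$.} Extend $u$ and $\zeta$ by zero to the other components of $\Omega$. Let $\varphi:\Omega\setminus K\to[0,1]$ be Lipschitz. Apply \eqref{area} to the function equal to $1$ on $K$, to $\varphi$ on $\Omega\setminus(K\cup P)$, and to $0$ elsewhere. With \eqref{thin}, this gives
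\begin{equation}\label{trace}
\int_{\partial K}\varphi\leq C\ell^2+\int_{\Omega\setminus(K\cup P)}|\nabla\varphi|+\int_S\varphi .
\end{equation}

First take $\varphi=u(1-\zeta)$. It vanishes on $S$ and satisfies $|\nabla\varphi|\leq\Lambda+|\nabla\zeta|$. The volume bound in \eqref{thin} gives
\[
\int_{\partial K_1}(1-\zeta)\leq C\sqrt\ell .
\]
Next take $\varphi=\zeta$. By the divergence theorem,
\[
\int_S\zeta-\int_{\partial K_1}\zeta=\int\div(\zeta n)\leq C\sqrt\ell ,
\]
so \eqref{trace} gives
\[
\int_{\partial K\setminus\partial K_1}\zeta\leq C\sqrt\ell .
\]

Finally, let $\psi=1$ on $K_1$, $\psi=\zeta$ on $\Omega\setminus K$, and $\psi=0$ on the other $K_j$. Its jump $[\psi]\in[0,1]$ across $\partial K$ has integral at most $C\sqrt\ell$. By \eqref{stab} and the Cauchy--Schwarz inequality,
\[
\int_{\partial K}(1+|\E|)[\psi]\leq C\ell^{1/4}.
\]
Together with \eqref{lateral}, this bounds the cost of $\psi$ by $C\ell^{1/4}$.
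\end{proof}

\subsection{The Continuity Argument}
Fix $\ell$ so small that the conclusion of Proposition \ref{dich} implies $a(\Omega)\leq a_0/2$, and so that $C(C\ell^{1/4}+\varepsilon\ell^2)\leq\kappa/2$ for the constants of Lemma \ref{flux} and Proposition \ref{dich}. Put $\delta=\varepsilon\ell^2$, and let $F$ be as in Theorem \ref{thm2}.

We first place $F$ inside a smooth, strictly mean convex region $\Omega_0$ with $|\partial\Omega_0|<A+\delta$. Enlarge $F$ slightly to a smooth region $F'$ with $|\partial F'|<A+\delta$. On the set between $\partial F'$ and a large coordinate sphere, choose a smooth $h>0$ with very small integral, such that $h>H$ on $\partial F'$ and $h<H$ on the sphere. Minimize area minus the enclosed integral of $h$, and fill in the bounded complementary components. The resulting region is $\Omega_0$.

Fill in the boundary spheres of $M$ by balls, and let $\Omega_t$ be the level set mean curvature flow of $\Omega_0$ together with these balls. The minimal spheres $\Sigma_i$ are barriers, so we regard $\Omega_t$ as a subset of $M$. We use the following results of White \cite{White}.
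\begin{itemize}
\item The sets $\Omega_t$ are strictly nested, and $\partial\Omega_t$ has the least area among boundaries of sets between $\Omega_t$ and $\Omega_0$.
\item The singular set has parabolic Hausdorff dimension at most $1$. In particular almost every time is regular, and at each time the singular set is compact and has zero area.
\item As $t\to\infty$, the surfaces $\partial\Omega_t$ converge to a closed minimal surface.
\end{itemize}
By the first property, at regular times $\Omega_t$ is a smooth mean convex region with $|\partial\Omega_t|<A+\delta$. Since $\partial M$ is outermost, the limit in the third property is $\partial M$. Hence $a(\Omega_t)=0$ for large $t$. By Proposition \ref{dich}, at regular times the nonincreasing function $a(\Omega_t)$ takes no value in $(a_0/2,a_0]$.

We claim that this function has no jumps. Fix $t_*>0$ and $\tau>0$. Cover the singular set at time $t_*$ by finitely many open balls, disjoint from a collar of $\partial M$, whose union $\mathcal B$ has perimeter less than $\tau$. Away from the singular set the flow is smooth near time $t_*$. So for regular times $t<t_*<t'$ close enough to $t_*$, there is a diffeomorphism $\Phi$ that maps $\Omega_t\setminus\mathcal B$ into $\Omega_{t'}$, is as close as we like to the identity in $C^1$, and equals the identity near $\partial M$.

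If $\psi$ is a cutting function on $\Omega_{t'}$, then $(\psi\circ\Phi)1_{M\setminus\mathcal B}$ is one on $\Omega_t$. Therefore
\[
a(\Omega_t)\leq(1+\tau)\,a(\Omega_{t'})+(1+\sup|\E|)\,\tau .
\]
This proves the claim. The flow is also smooth near $t=0$, so there is no jump there.

It follows that $a(\Omega_0)\leq a_0$, and then $a(\Omega_0)\leq C\ell^{1/4}$ by Proposition \ref{dich}. Lemma \ref{flux} now gives $I(\Gamma)\geq1+\kappa/2$. \qed

\begin{thebibliography}{99}
\bibitem{AMMO} V. Agostiniani, C. Mantegazza, L. Mazzieri, F. Oronzio, \emph{Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.
\bibitem{ACC} A. Alaee, A. Cabrera Pacheco, C. Cederbaum, \emph{Asymptotically flat extensions with charge}, Adv. Theor. Math. Phys. 23 (2019).
\bibitem{Bar} C. B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. 293 (1992).
\bibitem{BFM} L. Benatti, M. Fogagnolo, L. Mazzieri, \emph{The asymptotic behaviour of $p$-capacitary potentials in asymptotically conical manifolds}, arXiv:2207.08607.
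\bibitem{BiZhu} Y. Bi, J. Zhu, \emph{Riemannian Penrose inequality in all dimensions}, arXiv:2605.00680.
\bibitem{Bray} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. 59 (2001).
\bibitem{BrayKhuri} H. Bray, M. Khuri, \emph{P.D.E.'s which imply the Penrose conjecture}, Asian J. Math. 15 (2011).
\bibitem{BrayStern} H. Bray, D. Stern, \emph{Scalar curvature and harmonic one-forms on three-manifolds with boundary}, arXiv:1911.06803.
\bibitem{ChodoshLi} O. Chodosh, C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).
\bibitem{DWY} S. Dain, G. Weinstein, S. Yamada, \emph{A counterexample to a Penrose inequality conjectured by Gibbons}, Class. Quantum Grav. 28 (2011).
\bibitem{Dolmen} T. Dolmen, \emph{The Penrose inequality with charge for 2-convex initial data sets}, arXiv:2607.29447.
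\bibitem{DongSong} C. Dong, A. Song, \emph{Stability of Euclidean 3-space for the positive mass theorem}, Invent. Math. 239 (2025).
\bibitem{FM} M. Fogagnolo, L. Mazzieri, \emph{Minimising hulls, $p$-capacity and isoperimetric inequality on complete Riemannian manifolds}, J. Funct. Anal. 283 (2022).
\bibitem{Gibbons} G. Gibbons, \emph{Some comments on gravitational entropy and the inverse mean curvature flow}, Class. Quantum Grav. 16 (1999).
\bibitem{Herzlich} M. Herzlich, \emph{A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds}, Comm. Math. Phys. 188 (1997).
\bibitem{HI} G. Huisken, T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001).
\bibitem{Jang} P. S. Jang, \emph{Note on cosmic censorship}, Phys. Rev. D 20 (1979).
\bibitem{Jaracz} J. Jaracz, \emph{The Penrose inequality and positive mass theorem with charge for manifolds with asymptotically cylindrical ends}, arXiv:1910.12344.
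\bibitem{KWY} M. Khuri, G. Weinstein, S. Yamada, \emph{Proof of the Riemannian Penrose inequality with charge for multiple black holes}, J. Differential Geom. 106 (2017).
\bibitem{KN} B. Kotschwar, L. Ni, \emph{Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an entropy formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{Nakai} M. Nakai, \emph{On Evans potential}, Proc. Japan Acad. 38 (1962).
\bibitem{OA1} OpenAI, \emph{The spacetime Penrose inequality with charge and original-data rigidity}, preprint (2026), github.com/openai/math.
\bibitem{OA2} OpenAI, \emph{A charged reduction of the spacetime Penrose inequality in spatial dimensions at least four}, preprint (2026), github.com/openai/math.
\bibitem{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022).
\bibitem{WY} G. Weinstein, S. Yamada, \emph{On a Penrose inequality with charge}, Comm. Math. Phys. 257 (2005).
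\bibitem{White} B. White, \emph{The size of the singular set in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 13 (2000), 665--695.
\bibitem{Zhu} J. Zhu, \emph{Riemannian Penrose inequality without horizon in dimension three}, arXiv:2304.01769.
\end{thebibliography}

\end{document}
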